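\documentclass[12pt]{article}
\usepackage{geometry,setspace,amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Menu Invariance with Consumption Dependent Preferences: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\citet{turansick2023} shows that the long run distribution over preferences of a consumption dependent agent is the same at all menus exactly when a local invariance condition holds. We prove this theorem by one chain of three equivalences which uses stationarity as an input at only one menu. The argument also applies without full support. We then prove the companion no investment characterization, and both of its extensions, by solving a linear equation where the original proofs invoke Ville's theorem of the alternative.
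\end{abstract}

\section{Introduction}\label{Intro}

Random utility explains the choices made at different menus by a single distribution over preferences. This is a demanding requirement when what an agent consumes affects what they later want. The menu limits consumption, consumption moves tastes, and so each menu may generate its own long run distribution over preferences. The main theorem of \citet{turansick2023} says when these distributions agree, a property called menu invariance. The characterizing condition, local invariance, requires that taking the favorite alternative away from the agent has no effect, on average, on their next preference.

Our first aim is a simpler proof of this theorem. The original proof, which is the only one we know of, treats necessity and sufficiency separately. For sufficiency it starts from a distribution which is stationary at one menu. It shows that stationarity survives the deletion of an alternative and also the addition of one. It then carries stationarity up to the grand menu by one induction and down to every other menu by a second.

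Stationarity does not have to be carried anywhere. Hold today's distribution over preferences fixed, stationary or not, and view tomorrow's distribution as a function of the menu. Local invariance says precisely that this function is constant. If today's distribution is stationary at some menu, evaluating the function there identifies the constant. Every step is reversible, so all implications of the theorem are proved together. We keep the cancellation of terms on which the original proof rests, and what remains of its two inductions is the remark that every menu is obtained from the grand menu by deletions. The original proof is already short, so the saving is one of steps and not of machinery.

Our second aim is to simplify the other characterization of menu invariance in the same paper, the no investment condition. Here machinery is removed. The original proof uses a duality theorem for linear inequalities. We show that the sign constraints on both sides of that duality can be dropped, after which elementary linear algebra suffices.

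Section \ref{Model} sets out the model. Section \ref{MI} states the results and explains the arguments. Section \ref{Discussion} concludes and reviews earlier work. Complete proofs are in the appendix, beginning with the main theorem in Appendix \ref{MainProof}.

\section{Model}\label{Model}

The model and all of the numbered definitions below are those of \citet{turansick2023}.

\subsection{Preliminaries}

There is a finite set $X$ of at least two alternatives. A menu is a subset of $X$ with two or more elements, and $\mathcal{X}$ is the set of menus. A preference is a linear order $\succ$ on $X$, and $\mathcal{L}(X)$ is the set of preferences. The best element of menu $A$ under $\succ$ is $M(\succ,A)$, and $N(x,A)$ is the set of preferences with $M(\succ,A)=x$. For a finite set $S$, we write $\Delta(S)$ for the probability distributions on $S$, which we treat as row vectors. The column vector of ones is $\mathbf{1}$. Inequalities and absolute values of vectors are taken coordinate by coordinate.

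\subsection{Data Generating Process}

\begin{definition}
A \textbf{transition function} is a map $t:X\times\mathcal{L}(X)\to\Delta(\mathcal{L}(X))$. It has \textbf{full support} if each $t(x,\succ)$ gives positive probability to every preference.
\end{definition}

The agent meets the same menu $A$ in every period. When their preference is $\succ$, they consume $M(\succ,A)$ and draw their next preference from $t(M(\succ,A),\succ)$. Preferences therefore follow a Markov chain. Its transition matrix $M_A$ has $t(M(\succ,A),\succ)$ as row $\succ$.

A distribution $\nu$ is \emph{stationary} for a stochastic matrix $P$ if $\nu P=\nu$. A stochastic matrix with strictly positive entries has exactly one stationary distribution \citep[Chapter 1]{levin2009}. Under full support we may thus define $\nu_A$ as the unique distribution with $\nu_AM_A=\nu_A$. This textbook fact is needed to state the theorems, and we use nothing else about Markov chains.

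\section{Menu Invariance}\label{MI}

\begin{definition}
A transition function $t$ is \textbf{menu invariant} if a single distribution is stationary for every $M_A$, $A\in\mathcal{X}$. Under full support, this means that $\nu_A$ does not depend on $A$.
\end{definition}

\subsection{Local Invariance}

\begin{definition}
A transition function $t$ is \textbf{locally invariant} with respect to $\nu\in\Delta(\mathcal{L}(X))$ if, whenever $x\in A\in\mathcal{X}$ and $|A|\geq3$,
\begin{equation}\label{LI}
\sum_{\succ\in N(x,A)}\nu(\succ)\,t(x,\succ)
=\sum_{y\in A\setminus\{x\}}\ \sum_{\succ\in N(x,A)\cap N(y,A\setminus\{x\})}\nu(\succ)\,t(y,\succ).
\end{equation}
\end{definition}

Both sides of Equation \ref{LI} follow the preferences which rank $x$ first in $A$. On the left the agent consumes $x$, and on the right the agent consumes the runner-up. The following is Theorem 1 of \citet{turansick2023}.

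\begin{theorem}\label{Main}
For a transition function $t$ with full support, these statements are equivalent.
\begin{enumerate}
\item $t$ is menu invariant.
\item For every $B\in\mathcal{X}$, $t$ is locally invariant with respect to $\nu_B$.
\item For some $B\in\mathcal{X}$, $t$ is locally invariant with respect to $\nu_B$.
\end{enumerate}
\end{theorem}

Our proof studies the function $A\mapsto\nu M_A$. Local invariance makes this function constant, and stationarity at $B$ serves only to tell us that the constant is $\nu$. Knowing that some average of the function equals $\nu$ would do equally well. The same proof therefore gives the next result, which assumes neither full support nor a menu at which $\nu$ is known to be stationary.

\begin{proposition}\label{General}
Let $t$ be any transition function, let $\pi\in\Delta(\mathcal{X})$, and let $\nu$ be stationary for $\sum_{B\in\mathcal{X}}\pi(B)M_B$. Then $t$ is locally invariant with respect to $\nu$ if and only if $\nu M_A=\nu$ for all $A\in\mathcal{X}$.
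\end{proposition}

Here $\nu$ is a long run distribution for an agent whose menu is drawn independently from $\pi$ in each period. Placing all of $\pi$ on one menu $B$ gives Theorem \ref{Main} for general transition functions, an extension noted in the appendix of \citet{turansick2023}: whichever $B$ we pick, $t$ is menu invariant if and only if it is locally invariant with respect to some stationary distribution of $M_B$. An example shows that ``some'' cannot be replaced by ``every,'' and that local invariance by itself carries no information about stationarity.

\begin{example}[A Habit That Must Be Fed]
Let $X=\{a,b,c\}$ and take distinct preferences $\succ_1,\succ_2,\succ_3$, where $\succ_1$ ranks $a$ first. Let $e_k$ be the point mass on $\succ_k$. Set $t(a,\succ_1)=e_1$, and set $t=e_2$ at all other arguments. We have $e_2M_A=e_2$ for all $A$, so $t$ is menu invariant. The distribution $e_1$ is stationary for $M_X$, but with $\nu=e_1$, $A=X$, and $x=a$, the two sides of Equation \ref{LI} are $e_1$ and $e_2$. On the other hand, $t$ is locally invariant with respect to $e_3$, which is stationary at no menu.
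\end{example}

\subsection{A No Investment Condition}

The second characterization makes no mention of stationary distributions. Think of each preference as a state and each menu $A$ as a bank which forecasts with $M_A$. An \emph{investment plan} is a family $(i_A)_{A\in\mathcal{X}}$ of nonnegative column vectors indexed by $\mathcal{L}(X)$. It is \emph{strict} if some $i_A$ is nonzero. As functions of today's state, its expected revenue and its cost are
\begin{equation}\label{RC}
R=\sum_{A\in\mathcal{X}}M_Ai_A
\qquad\text{and}\qquad
C=\sum_{A\in\mathcal{X}}i_A.
\end{equation}

\begin{definition}\label{NI}
\textbf{No investment} holds if, for each strict plan and each $\delta\in(0,1)$, some state $\succ$ has $\delta R(\succ)<C(\succ)$. \textbf{No weak investment} holds if, for each plan, some state $\succ$ has $R(\succ)\leq C(\succ)$.
\end{definition}

The following combines Theorems 2 and 3 of \citet{turansick2023}.

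\begin{theorem}\label{NoInv}
For every transition function, menu invariance is equivalent to no weak investment. Under full support, it is also equivalent to no investment.
\end{theorem}

This looks like a result about linear inequalities, since plans and distributions are both required to be nonnegative. Neither requirement matters. Adding a constant to $i_A$ leaves the profit $R-C$ unchanged, and the absolute value of a row vector fixed by $M_A$ is again fixed by $M_A$. Once the sign constraints are gone, we need only the fact that a proper subspace of $\mathbb{R}^n$ is orthogonal to some nonzero vector.

\section{Discussion}\label{Discussion}

The two proofs separate the roles of choice and of dynamics. Theorem \ref{Main} uses one property of choice, namely that deleting an unchosen alternative leaves the choice as it was. Theorem \ref{NoInv} uses no property of choice and holds for any finite family of stochastic matrices. For this reason its proof also covers menus which change over time, as we show in Appendix \ref{Vary}.

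\subsection{Related Literature}

The closest work is \citet{turansick2023}, to which Theorems \ref{Main}, \ref{NoInv}, and \ref{VaryThm} are due. Two ideas in our proof of Theorem \ref{Main} come from that paper. One is that the two sides of Equation \ref{LI} differ by $\nu(M_A-M_{A\setminus\{x\}})$, which we prove again below. The other is that menus can be linked through $X$ one alternative at a time. Our contribution is to apply these ideas before stationarity enters, which removes the propagation argument and the separate proof of necessity. The companion paper \citet{turansick2024} uses the same transition functions to study the joint distribution of choices across periods.

The no investment condition descends from the no trade results of \citet{milgrom1982} and \citet{morris1994}. \citet{samet1998a} views a common prior as a distribution which is stationary for several Markov matrices at once, and \citet{samet1998b} characterizes the existence of a common prior by separating convex sets. \citet{turansick2023} proceeds in a similar spirit through the theorem of \citet{ville1938}. The absolute value step that we use in its place is not new. It is a standard way of proving that a single finite Markov chain has a stationary distribution, and a similar passage from invariant functionals to invariant means is familiar in the theory of amenable groups. We only observe that it handles all menus at once and so makes Ville's theorem unnecessary here.

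\appendix

\section{Proofs for Section \ref{MI}}

\subsection{Proof of Theorem \ref{Main}}\label{MainProof}

\begin{proof}
Fix a menu $B$ and put $\nu=\nu_B$. For $A\in\mathcal{X}$, let
\[
F(A)=\nu M_A=\sum_{\succ\in\mathcal{L}(X)}\nu(\succ)\,t(M(\succ,A),\succ).
\]
The two sides of Equation \ref{LI} are the contributions of $N(x,A)$ to $F(A)$ and to $F(A\setminus\{x\})$. Every other preference makes the same choice from both menus, and so contributes equally to both. Thus Equation \ref{LI} says that $F(A)=F(A\setminus\{x\})$. Each menu is reached from $X$ by single deletions from sets of size at least three, so
\begin{align*}
&t\text{ is locally invariant with respect to }\nu\\
&\qquad\iff F\text{ is constant on }\mathcal{X}\\
&\qquad\iff \nu M_A=\nu\text{ for all }A\in\mathcal{X} &&\text{(since $F(B)=\nu$)}\\
&\qquad\iff \nu_A=\nu_B\text{ for all }A\in\mathcal{X} &&\text{(by the definition of $\nu_A$).}
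\end{align*}
The last line is menu invariance, whichever $B$ was fixed. Hence (1), (2), and (3) are equivalent.
\end{proof}

\subsection{Proof of Proposition \ref{General}}

\begin{proof}
The first equivalence above holds for every $t$ and every $\nu$. The second holds because $\sum_B\pi(B)F(B)=\nu$, so that a constant $F$ must equal $\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{NoInv}}

Theorem \ref{NoInv} is the case $P_A=M_A$ of the following lemma.

\begin{lemma}\label{Linear}
Let $(P_A)_{A\in\mathcal{X}}$ be stochastic matrices indexed by $\mathcal{L}(X)$, and use $P_A$ in place of $M_A$ in Equation \ref{RC}. The matrices have a common stationary distribution if and only if no weak investment holds. If all of their entries are strictly positive, this is also equivalent to no investment.
\end{lemma}

\begin{proof}
Suppose $\nu$ is a common stationary distribution. Every plan has $\nu R=\nu C$, so $R(\succ)\leq C(\succ)$ at some $\succ$. If the matrices are strictly positive and the plan is strict, then $R(\succ)>0$, and so $\delta R(\succ)<C(\succ)$ for all $\delta\in(0,1)$.

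Now suppose there is no common stationary distribution. Let $\mu$ be a row vector with $\mu(P_A-I)=0$ for all $A$. Then $|\mu|=|\mu P_A|\leq|\mu|P_A$. The two ends have the same coordinate sum, so $|\mu|=|\mu|P_A$ for all $A$. This forces $\mu=0$, since otherwise $|\mu|$ would normalize to a common stationary distribution. The columns of the matrices $P_A-I$ therefore together span $\mathbb{R}^{\mathcal{L}(X)}$, and we can solve
\[
\sum_{A\in\mathcal{X}}(P_A-I)\,i_A=\mathbf{1}.
\]
Because $(P_A-I)\mathbf{1}=0$, we may add a multiple of $\mathbf{1}$ to each $i_A$ to make it strictly positive. This gives a strict plan with $R=C+\mathbf{1}$, so no weak investment fails. For $\delta$ close to one we have $\delta R\geq C$ in every state, so no investment fails too.
\end{proof}

\section{When Choice Sets Vary}\label{Vary}

Let menus follow their own Markov chain, moving from $B$ to $A$ with probability $s_A(B)>0$, and let $t$ have full support. The pair $(B,\succ)$ then moves to $(A,\succ')$ with probability $s_A(B)M_B(\succ,\succ')$. The functions $t$ and $s$ are \emph{jointly menu invariant} if the stationary distribution of this chain is a product of a distribution over menus and a distribution over preferences.

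Let $\pi$ be the stationary distribution of the menu chain. Since $\pi(A)=\sum_B\pi(B)s_A(B)>0$, the matrices
\[
P_A=\sum_{B\in\mathcal{X}}\frac{\pi(B)s_A(B)}{\pi(A)}\,M_B
\]
are stochastic and strictly positive. No investment for the pair $(t,s)$ is Definition \ref{NI} with these $P_A$ in place of $M_A$. The following is Theorem 4 of \citet{turansick2023}.

\begin{theorem}\label{VaryThm}
For $t$ and $s$ as above, joint menu invariance is equivalent to no investment.
\end{theorem}

\begin{proof}
The menu marginal of the joint stationary distribution is stationary for the menu chain, so it equals $\pi$. Joint menu invariance thus means that $\pi\otimes\nu$ is stationary for some $\nu\in\Delta(\mathcal{L}(X))$. One step from $\pi\otimes\nu$, the probability of $(A,\succ')$ is
\[
\sum_{B\in\mathcal{X}}\pi(B)s_A(B)\,(\nu M_B)(\succ')=\pi(A)\,(\nu P_A)(\succ').
\]
So $\pi\otimes\nu$ is stationary exactly when $\nu P_A=\nu$ for all $A$. Lemma \ref{Linear} completes the proof.
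\end{proof}

\end{document}
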